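\documentclass{IEEEtran}
\usepackage{amssymb,amsmath,amsfonts}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{cnstr}{Construction}
\newtheorem{xmpl}{Example}

\newcommand{\ff}{\mathbb{F}}
\newcommand{\zz}{\mathbb{Z}}

\title{\Large\bf A family of small maximal $B_h$ sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A set of integers is called a $B_h$ set if a sum of $h$ of its elements determines the summands up to order. A $B_h$ set that is maximal by inclusion in $\{1,\dots,N\}$ has $\Omega(N^{1/(2h-1)})$ elements. We show that this exponent is correct for every $h$, by constructing maximal $B_h$ sets of size $O((N\log N)^{1/(2h-1)})$. For $h=2$ the bound is due to Ruzsa. For $h\ge3$ we know of no earlier exponent below the trivial $1/h$. The sets are obtained by lifting an algebraic set from a cyclic group at random and then doubling some of its points. The offsets of the doubled points solve a problem of the same kind with half as many summands, which leads to a recursion on $h$. The same bound holds in every cyclic group. We do not decide whether the logarithm is needed.
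\end{abstract}

\section{Introduction}
Sets with distinct sums are among the oldest objects of additive combinatorics. They are also a standard ingredient of error-correcting codes, where the sum serves as a syndrome \cite{GS80}. Most of the literature concerns the largest such sets; see the survey \cite{OB04}. In this paper we study the opposite extreme. If such a set is built by adding admissible elements one at a time, how early can the process get stuck?

More formally, a set $A$ in an abelian group is a $B_h$ {\em set} if the equality
$$a_1+\dots+a_h=b_1+\dots+b_h,\qquad a_i,b_i\in A,$$
holds only when the two sides have the same summands, counted with multiplicity. The $B_2$ sets are known as Sidon sets. A $B_h$ set $A\subseteq\{1,\dots,N\}$ is {\em maximal} if no other $B_h$ subset of $\{1,\dots,N\}$ contains it. Write $m_h(N)$ for the least size of a maximal $B_h$ set. Two counting arguments, recalled in Theorem~\ref{thm:bounds}, give
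\begin{equation}\label{eq:trivial}
N^{1/(2h-1)}\ll m_h(N)\ll N^{1/h}.
\end{equation}
The upper bound holds for all $B_h$ sets, and the sets of Bose and Chowla \cite{BC62} attain its order.

Erd\H{o}s, S\'ark\"ozy and S\'os \cite{ESS94} asked whether the lower bound in \eqref{eq:trivial} is attained for Sidon sets. Ruzsa \cite{Ruz98} determined the exponent in that case by proving $m_2(N)\ll(N\log N)^{1/3}$. Redman, Rose and Walker \cite{RRW22} carried his method over to $\zz_2^n$. To the best of our knowledge, the exponent has not been determined for any $h\ge3$. Our main result determines it for all $h$.

\begin{theorem}\label{thm:main}
For every $h\ge1$ there is a constant $C_h$ such that, for all $N\ge2$,
$$m_h(N)\le C_h\,(N\log N)^{1/(2h-1)}.$$
In particular, $m_h(N)=N^{1/(2h-1)+o(1)}$.
\end{theorem}

The theorem leaves a gap of $(\log N)^{1/(2h-1)}$ between the upper and lower bounds, and it is not new for $h\le2$.

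Our starting point is Ruzsa's method. He takes a Singer difference set \cite{Sin38} of size about $p$ modulo $q\approx p^2$ and lifts each of its elements to a random integer in the same residue class. With positive probability, an integer can be added to the lifted set only if it lies in one of these classes. The elements added to a common class differ by multiples of $q$. In a Sidon set all these differences are distinct, so there is room for only $O(p)$ new elements.

The last step is the one that fails for $h\ge3$. The modulus is now $q\approx p^h$, and a residue class contains about $p^{h-1}/\log p$ integers of the interval. The counting bound on the number of elements that can still be added is then larger than $p$ by a power of $p$. We remove this obstacle by placing a second point in some of the classes in advance. The differences of the resulting pairs are chosen so that few further pairs are compatible with them. For even $h$, finding such differences is the original problem with $h$ replaced by $h/2$. For odd $h$ we find them directly.

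\vspace*{.05in}
{\em Overview of the paper:}
Section~\ref{sect:prelim} contains the definitions and the two published estimates that we use. The construction is given in Section~\ref{sect:construction}. We describe the algebraic base set, prove a covering property of its random lifts, and then carry out the recursion. In Section~\ref{sect:cyclic} we extend the result to cyclic groups.

\vspace*{.05in}
We write $[N]=\{1,\dots,N\}$ and $\|c\|=\sum_i|c_i|$. Logarithms are natural. Implied constants depend only on the numbers of summands involved, which are denoted by $h,k,m$ and $r$.

\section{Preliminaries on $B_h$ sets}\label{sect:prelim}
A {\em relation} among the terms of a finite list $(x_i)$ in an abelian group is a nonzero integer vector $c$ such that $\sum_i c_ix_i=0$. It is {\em balanced} if $\sum_ic_i=0$. A set is a $B_h$ set exactly when it has no balanced relation with $\|c\|\le2h$. We call a list {\em $k$-independent} if it has no relation, balanced or not, with $\|c\|\le k$. For $k\ge2$ the terms of a $k$-independent list are distinct, and the terms of a $2h$-independent list form a $B_h$ set.

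We begin with the bounds behind \eqref{eq:trivial}. They are standard, and we prove them in the appendix.

\begin{theorem}\label{thm:bounds}
Let $A$ be a $B_h$ set of integers.
\begin{enumerate}
\item If $A$ lies in an arithmetic progression with $L$ terms, then $|A|\le(h!\,hL)^{1/h}$.
\item If $A$ is maximal in $[N]$, then $N\le(h+1)|A|^{2h-1}$.
\end{enumerate}
\end{theorem}

The following observation is the source of the recursion.

\begin{lemma}\label{lem:pairs}
Let $\{x_i,x_i'\}$ be pairwise disjoint two-element subsets of a $B_h$ set of integers, and suppose that $x_i'-x_i=qd_i$ for an integer $q\ne0$. Then the list $(d_i)$ is $h$-independent.
\end{lemma}
\begin{IEEEproof}
A relation $\sum_ic_id_i=0$ gives $\sum_ic_ix_i'-\sum_ic_ix_i=0$. Since the pairs are disjoint, this is a balanced relation of norm $2\|c\|$. Therefore $\|c\|>h$.
\end{IEEEproof}

We shall use two published estimates. The first is a consequence of Weil's theorem.

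\begin{theorem}[Katz \cite{Kat89}]\label{thm:katz}
Let $\ff_{p^d}=\ff_p(\theta)$, $d\ge2$, and let $\psi$ be a nontrivial character of $\ff_{p^d}^\ast$. Then
$$\Big|\sum_{a\in\ff_p}\psi(a+\theta)\Big|\le(d-1)\sqrt p.$$
\end{theorem}

The second is Janson's form of Suen's inequality. Suppose that $(\mathcal E_i)$ is a finite family of events, each determined by a subset of a common family of independent random variables. Write $i\sim j$ if $i\ne j$ and the two subsets intersect. Put
\begin{gather*}
\mu=\sum_i\Pr(\mathcal E_i),\qquad
\delta=\max_i\sum_{j\sim i}\Pr(\mathcal E_j),\\
\Delta=\sum_{\{i,j\}:\,i\sim j}\Pr(\mathcal E_i\cap\mathcal E_j).
\end{gather*}

\begin{theorem}[{\cite[Thm.~3]{Jan98}}]\label{thm:suen}
The probability that none of the events $\mathcal E_i$ occurs is at most
$$\exp\Big(-\min\Big\{\frac{\mu^2}{8\Delta},\ \frac{\mu}{6\delta},\ \frac\mu2\Big\}\Big).$$
\end{theorem}

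\section{Construction of the Sets}\label{sect:construction}
For the induction we need a statement that is stronger than Theorem~\ref{thm:main} in two ways. It also excludes unbalanced relations, and it bounds every completion of the constructed set.

\begin{theorem}\label{thm:strong}
For every $h\ge1$ there is a constant $C_h$ with the following property. For every $N\ge2$ there is a $2h$-independent set $A\subseteq[N]$ such that each $B_h$ set $A'$ with $A\subseteq A'\subseteq[N]$ satisfies
$$|A'|\le C_h\,(N\log N)^{1/(2h-1)}.$$
\end{theorem}

Theorem~\ref{thm:main} follows on taking for $A'$ any maximal $B_h$ set that contains $A$.

\subsection{The base set}
We use a variant of the Bose--Chowla set \cite{BC62} that is symmetric under negation. The argument with the odd part of a polynomial in Lemma~\ref{lem:base} is familiar from Berlekamp's negacyclic codes \cite[Ch.~9]{Ber68}. No novelty is claimed for this ingredient.

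\begin{cnstr}\label{cnstr:base}{\rm
Let $p$ be an odd prime, $r\ge1$, and $q=p^r+1$. Take a primitive element $\gamma$ of $\ff_{p^r}$ and an element $\theta\in\ff_{p^{2r}}$ with $\theta^2=\gamma$. Since $\gamma$ is not a square in $\ff_{p^r}$, we have $\ff_p(\theta)=\ff_{p^{2r}}$ and $\theta^{p^r}=-\theta$. Write $\bar z=z^{p^r}$. The group
$$U=\{z\in\ff_{p^{2r}}:z\bar z=1\}$$
is cyclic of order $q$. Fix an isomorphism $\phi:U\to\zz_q$ and put
$$s_a=\phi\Big(\frac{a+\theta}{a-\theta}\Big),\qquad a\in\ff_p^\ast.$$
Then $s_{-a}=-s_a$. We let $P=\{1,\dots,(p-1)/2\}$, so that $\ff_p^\ast$ is the disjoint union of $P$ and $-P$.}
\end{cnstr}

\begin{lemma}\label{lem:base}
\begin{enumerate}
\item The list $(s_a)_{a\in P}$ is $2r$-independent in $\zz_q$.
\item For every nontrivial character $\chi$ of $\zz_q$, the sum $S(\chi)=\sum_{a\in\ff_p^\ast}\chi(s_a)$ satisfies $|S(\chi)|\le2r\sqrt p$.
\end{enumerate}
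\end{lemma}
\begin{IEEEproof}
(1) Suppose that $c$ is a relation of norm $j\le2r$. Form a list $a_1,\dots,a_j$ by taking $c_a$ copies of $a$ if $c_a>0$, and $|c_a|$ copies of $-a$ if $c_a<0$. Then $\sum_is_{a_i}=0$. For the polynomial $F(X)=\prod_i(a_i+X)\in\ff_p[X]$ this means that $F(\theta)=F(-\theta)$. Write
$$F(X)-F(-X)=Xg(X^2),\qquad\deg g\le r-1.$$
We have $g(\gamma)=0$, while $\gamma$ has degree $r$ over $\ff_p$. Hence $g=0$, and the roots of $F$ are symmetric under negation. This is impossible, because the list is nonempty and does not contain both $a$ and $-a$ for any $a$.

(2) The homomorphism $z\mapsto z/\bar z$ maps $\ff_{p^{2r}}^\ast$ onto $U$. Therefore $\psi(z)=\chi(\phi(z/\bar z))$ is a nontrivial character, and $\chi(s_a)=\psi(a+\theta)$. Apply Theorem~\ref{thm:katz} with $d=2r$ and remove the term $a=0$.
\end{IEEEproof}

\begin{xmpl}{\rm
Take $p=7$, $r=1$ and $\theta^2=3$. The group $U$ has order $8$ and is generated by $g=2+\theta$. For $a=1,2,3$ the quotient $(a+\theta)/(a-\theta)$ equals $g^5,g^2,g$, respectively. With $\phi(g)=1$ we obtain $(s_1,s_2,s_3)=(5,2,1)$. The six residues $\pm s_a$ modulo $8$ are distinct and nonzero, as part (1) of the lemma asserts.}
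\end{xmpl}

Now fix $m\in\{2r-1,2r\}$ with $m\ge2$. Note that $m\ge r+1$. A tuple of elements of $\ff_p^\ast$ is {\em proper} if $a_i\ne\pm a_j$ for all $i\ne j$. A {\em representation} of $x\in\zz_q$ is a proper tuple $(a_1,\dots,a_m)$ with $s_{a_1}+\dots+s_{a_m}=x$. Its {\em support} is the $m$-element set of all $a\in P$ such that $a$ or $-a$ occurs in it.

\begin{lemma}\label{lem:reps}
Let $p$ be sufficiently large in terms of $r$.
\begin{enumerate}
\item There is a set $E\subseteq\zz_q$ with $0\in E$ and $|E|=O(p^{2r-m})$ such that each $x\notin E$ has at least $p^{m-r}/4$ representations.
\item For all $x\in\zz_q$ and $a\in P$, the number of representations of $x$ whose support contains $a$ is $O(p^{m-r-1})$.
\end{enumerate}
\end{lemma}
\begin{IEEEproof}
(1) Let $R(x)$ count all tuples in $(\ff_p^\ast)^m$, proper or not, for which $\sum_is_{a_i}=x$. Let $R_{ij}^{\pm}(x)$ count those among them with $a_i=\pm a_j$. The number of representations of $x$ is at least
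$$f(x)=R(x)-\sum_{i<j}\big(R_{ij}^+(x)+R_{ij}^-(x)\big).$$
The Fourier transform $\hat f(\chi)=\sum_xf(x)\chi(x)$ equals
$$S(\chi)^m-\binom m2\big(S(\chi^2)+p-1\big)S(\chi)^{m-2}.$$
For nontrivial $\chi$, Lemma~\ref{lem:base} and the trivial bound $|S(\chi^2)|<p$ give $\hat f(\chi)=O(p^{m/2})$. The mean value of $f$ is
$$\bar f=\frac{(p-1)^m-m(m-1)(p-1)^{m-1}}{q}\ge\frac{p^{m-r}}2.$$
By Parseval's identity,
$$\sum_{x\in\zz_q}(f(x)-\bar f)^2=\frac1q\sum_{\chi\ne1}|\hat f(\chi)|^2=O(p^m).$$
Each $x$ with $f(x)<p^{m-r}/4$ contributes at least $p^{2m-2r}/16$ to the left-hand side. So there are $O(p^{2r-m})$ such residues. Let $E$ consist of them and of $0$.

(2) Choose the position and the sign with which $a$ occurs, and then choose $m-r-1$ further entries. There are $O(p^{m-r-1})$ ways to do this. The remaining entries form a proper $r$-tuple whose sum is prescribed. A proper $r$-tuple determines a vector in $\{0,\pm1\}^P$ of norm $r$. Two tuples with the same sum determine the same vector, by Lemma~\ref{lem:base}(1). Hence there are at most $r!$ ways to finish.
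\end{IEEEproof}

\subsection{Lifting to the integers}
The next step follows the idea of Ruzsa \cite{Ruz98}. In his setting one can select enough disjoint representations to make the trials independent. When $m-r\ge2$, a residue has far more representations than there are base elements, and we use Theorem~\ref{thm:suen} to control their overlaps.

\begin{proposition}\label{prop:cover}
Let $r,m$ be as above. There is a constant $K=K(r,m)\ge1$ such that the following holds for all sufficiently large primes $p$. Suppose that $M$ is an integer with
\begin{equation}\label{eq:M}
20m\le M\le\frac{p^{m-r}}{K\log p},
\end{equation}
and that $I$ is a set of $qM$ consecutive integers with midpoint $w$. Then there are integers $y_a\in I$, $a\in P$, with $y_a\equiv\pm s_a\pmod q$, such that every integer $n$ satisfying
\begin{equation}\label{eq:range}
|n-(2r-m)w|\le\tfrac25mqM,\qquad n\bmod q\notin E,
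\end{equation}
can be written as
\begin{equation}\label{eq:cover}
n=y_{a_1}+\dots+y_{a_r}-y_{a_{r+1}}-\dots-y_{a_m}
\end{equation}
with distinct $a_1,\dots,a_m\in P$.
\end{proposition}
\begin{IEEEproof}
By Lemma~\ref{lem:base}(1), $s_a\ne-s_a$. So exactly $2M$ elements of $I$ are congruent to $s_a$ or $-s_a$. Choose $y_a$ uniformly among them, independently for different $a\in P$.

Fix $n$ satisfying \eqref{eq:range}. Let $\Sigma$ be the set of vectors $\sigma\in\{0,\pm1\}^P$ that have $r$ entries equal to $1$, have $m-r$ entries equal to $-1$, and whose support is the support of some representation of $n\bmod q$. A given support belongs to at most $2^mm!$ representations and to at most $2^m$ vectors. Thus Lemma~\ref{lem:reps} gives $|\Sigma|\gg p^{m-r}$. It also shows that the support of a given $\sigma$ meets the supports of at most $L$ vectors of $\Sigma$, where $L=O(p^{m-r-1})$. Let $\mathcal E_\sigma$ be the event $\sum_a\sigma_ay_a=n$. We claim that
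\begin{equation}\label{eq:probs}
\frac1M\ll\Pr(\mathcal E_\sigma)\le\frac1M,\qquad
\Pr(\mathcal E_\sigma\cap\mathcal E_{\sigma'})\le\frac1{M^2}
\end{equation}
for distinct $\sigma,\sigma'\in\Sigma$.

The upper bound on $\Pr(\mathcal E_\sigma)$ follows by fixing all variables but one. If $\sigma'=-\sigma$, then the two events are incompatible, since $n\ne0$. Otherwise $\sigma$ and $\sigma'$ are linearly independent, and there are $a,b$ with $\sigma_a\sigma'_b\ne\sigma_b\sigma'_a$. Once the other variables are fixed, at most one pair $(y_a,y_b)$ satisfies both equations. This proves the last inequality in \eqref{eq:probs}.

For the lower bound, use the definition of $\Sigma$ to choose residues $z_a\in\{s_a,-s_a\}$ on the support of $\sigma$ with $\sum_a\sigma_az_a\equiv n\pmod q$. Put $n'=n-(2r-m)w$. Since $\sum_a\sigma_a=2r-m$, the event $\mathcal E_\sigma$ says that $\sum_a\sigma_a(y_a-w)=n'$. For all but one index $a$ in the support, take an integer $y_a\equiv z_a\pmod q$ with
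$$\Big|\sigma_a(y_a-w)-\frac{n'}m\Big|\le\frac{qM}{20m}.$$
Each of these $m-1$ indices admits at least $M/(10m)-1\ge M/(20m)$ choices. The equation then determines an integer $y_b$ for the last index $b$. It satisfies $y_b\equiv z_b\pmod q$ and $|\sigma_b(y_b-w)-n'/m|\le qM/20$. By \eqref{eq:range}, all $m$ integers are within $(\frac25+\frac1{20})qM$ of $w$, so they lie in $I$. Hence
$$\Pr(\mathcal E_\sigma)\ge\Big(\frac M{20m}\Big)^{m-1}(2M)^{-m}\gg\frac1M,$$
and \eqref{eq:probs} is proved.

In the notation of Theorem~\ref{thm:suen} we now have
$$\mu\gg\frac{|\Sigma|}M,\qquad\delta\le\frac LM,\qquad\Delta\le\frac{|\Sigma|L}{M^2}.$$
Therefore $\mu/\delta\gg p$ and $\mu^2/\Delta\gg p$. By \eqref{eq:M} we also have $\mu\gg K\log p$, with an implied constant independent of $K$. For a suitable $K$ and all large $p$, the probability that no $\mathcal E_\sigma$ occurs is at most $p^{-m-2}$. At most $p^{m+1}$ integers satisfy \eqref{eq:range}, so some choice of the $y_a$ works for all of them.
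\end{IEEEproof}

\subsection{Sets of offsets}
By Lemma~\ref{lem:pairs}, the differences of disjoint pairs in a $B_h$ set form an $h$-independent list. To limit the number of pairs, we will insert into our set a list of differences that is hard to extend.

Let $k\ge2$. Call $D\subseteq[T]$ a {\em $k$-barrier with bound $\beta$} if $D$ is $k$-independent, and every $k$-independent list that consists of the elements of $D$ and of further integers from $[1,T/(4k)]$ has at most $\beta$ terms in all. In particular, $|D|\le\beta$. Consider the following statement.

\vspace*{.05in}
\noindent$(\mathrm Q_k)$\quad{\em There is a constant $b_k$ such that, for every $T\ge2$, the interval $[T]$ contains a $k$-barrier with bound $b_k(T\log T)^{1/(k-1)}$.}
\vspace*{.05in}

\begin{proposition}\label{prop:even}
If Theorem~\ref{thm:strong} holds for $h=r$, then $(\mathrm Q_{2r})$ holds.
\end{proposition}
\begin{IEEEproof}
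Let $D$ be the set provided by the theorem for $N=T$. The terms of a $2r$-independent list in $[T]$ that extends $D$ form a $B_r$ set containing $D$. So there are at most $C_r(T\log T)^{1/(2r-1)}$ of them.
\end{IEEEproof}

For odd $k$ we can exclude the longest relations by the size of the elements alone. This leaves only a bounded number of exceptional residue classes.

\begin{proposition}\label{prop:odd}
The statement $(\mathrm Q_k)$ holds for every odd $k\ge3$.
\end{proposition}
\begin{IEEEproof}
Write $k=2r+1$. For bounded $T$ the empty set is a barrier with bound $T$, so we may assume that $T$ is large. Put $m=2r$ and $K=K(r,2r)$. By Bertrand's postulate there is a prime $p$ with
$$K(T\log T)^{1/(2r)}\le p\le2K(T\log T)^{1/(2r)}.$$
Let $q=p^r+1$ and $M=\lfloor T/(kq)\rfloor$. Then $M\to\infty$ as $T\to\infty$. For large $T$ we have $p\le T$ and $qM\ge T/(2k)$, and
$$M\log p\le\frac{T\log T}{p^r}\le\frac{p^r}{K}.$$
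Thus \eqref{eq:M} holds. Apply Proposition~\ref{prop:cover} to $I=\{T-qM+1,\dots,T\}$, and let $D=\{y_a:a\in P\}$.

We check that $D$ is $k$-independent. All its elements lie in $(T-T/k,T]$. Consider an integer vector $c$ with $\|c\|\le k$, whose positive entries add up to $i$ and whose negative entries add up to $-j$. If $i>j$, then
$$\sum_ac_ay_a>i\Big(T-\frac Tk\Big)-jT\ge T-\frac{iT}k\ge0,$$
so $c$ is not a relation. The case $i<j$ is symmetric. If $i=j$, then $\|c\|$ is even and hence at most $2r$. Reduction modulo $q$ and Lemma~\ref{lem:base}(1) show that $c$ is not a relation in this case either.

Now take a $k$-independent list that extends $D$, and let $d\in[1,T/(4k)]$ be one of its further terms. We have $d\le\frac25mqM$. If $d\bmod q\notin E$, then \eqref{eq:cover} with $n=d$ is a relation of norm $2r+1=k$, which is impossible. So all further terms lie in the $|E|=O(1)$ residue classes of $E$. Each class meets $[T]$ in a progression with $O(p^r)$ terms, because $T\le p^{2r}$. The terms of the list form a $B_r$ set, so Theorem~\ref{thm:bounds}(1) allows $O(p)$ of them in each class. Since $|D|<p$, the list has $O(p)=O((T\log T)^{1/(k-1)})$ terms.
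\end{IEEEproof}

\subsection{The main construction}
Let $h\ge2$, assume $(\mathrm Q_h)$, and let $N$ be sufficiently large. We use the results of the first two subsections with $r=h$ and $m=2h-1$. In this case $|E|=O(p)$.

\begin{cnstr}\label{cnstr:main}{\rm
Put $\lambda=\max\{K(h,2h-1),\,4b_h\}$ and choose a prime $p$ with
\begin{equation}\label{eq:p}
\lambda(N\log N)^{1/(2h-1)}\le p\le2\lambda(N\log N)^{1/(2h-1)}.
\end{equation}
Let $q=p^h+1$, $M=\lfloor N/q\rfloor$ and $T=\lfloor M/2\rfloor$.
\begin{enumerate}
\item Let $y_a$, $a\in P$, be the integers given by Proposition~\ref{prop:cover} for $I=[qM]$.
\item Let $D\subseteq[T]$ be an $h$-barrier given by $(\mathrm Q_h)$. Assign distinct indices $a(d)\in P$ to the elements $d\in D$.
\item For each $d\in D$, let $y'_d$ be one of the two integers $y_{a(d)}\pm qd$ that lies in $I$.
\end{enumerate}
Define
$$A=\{y_a:a\in P\}\cup\{y'_d:d\in D\}\subseteq[N].$$}
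\end{cnstr}

Let us check that the three steps can be performed. We have $M\to\infty$ as $N\to\infty$, and $p\le N$ for large $N$. By \eqref{eq:p},
\begin{equation}\label{eq:Msmall}
M\log N\le\frac{N\log N}{p^h}\le\frac{p^{h-1}}{\lambda^{2h-1}}.
\end{equation}
This implies \eqref{eq:M}, as needed in Step~1. It also shows that the bound of the barrier satisfies
\begin{equation}\label{eq:Dsmall}
b_h(T\log T)^{1/(h-1)}\le\frac{b_hp}{\lambda}\le\frac p4.
\end{equation}
Hence $|D|\le p/4\le|P|$, as needed in Step~2. Step~3 is possible because $qd\le qM/2$.

The next proposition bounds the completions of $A$ inside an interval that is longer than $[N]$. The extra length will be used in Section~\ref{sect:cyclic}. Put $w=(qM+1)/2$ and
$$J=\{n\in\zz:|n-w|\le\tfrac25(2h-1)qM\}.$$
Since $\frac25(2h-1)\ge\frac65$ and $N<qM+q$, we have $[N]\subseteq J$.

\begin{proposition}\label{prop:main}
The set $A$ of Construction~\ref{cnstr:main} is $2h$-independent. Every $B_h$ set $A'$ with $A\subseteq A'\subseteq J$ has $O(p)$ elements.
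\end{proposition}
\begin{IEEEproof}
Suppose that
$$\sum_{a\in P}c_ay_a+\sum_{d\in D}c'_dy'_d=0,\qquad\|c\|+\|c'\|\le2h.$$
Reduce this equality modulo $q$. Since $y'_d\equiv y_{a(d)}\equiv\pm s_{a(d)}$, Lemma~\ref{lem:base}(1) shows that $c_{a(d)}=-c'_d$ for $d\in D$, and that all other $c_a$ vanish. In particular, $\|c'\|\le h$. After division by $q$ the equality becomes $\sum_d\pm c'_d\,d=0$. As $D$ is $h$-independent, $c'=0$, and then $c=0$. This proves the first claim.

Let $n\in A'\setminus A$. If $n\bmod q\notin E$, then \eqref{eq:cover} gives
$$n+y_{a_{h+1}}+\dots+y_{a_{2h-1}}=y_{a_1}+\dots+y_{a_h}.$$
The element $n$ occurs only on the left, which contradicts the $B_h$ property of $A'$. Therefore $A'\setminus A$ is contained in the residue classes of $E$.

Cut $J$ into intervals of at most $q\lfloor T/(4h)\rfloor$ consecutive integers. Since $|J|=O(qM)$ and $T=\lfloor M/2\rfloor$ is large, $O(1)$ intervals suffice. Call the intersection of one of them with a residue class from $E$ a {\em cell}. There are $O(p)$ cells, and they cover $A'\setminus A$. In each cell, split the elements of $A'\setminus A$ into pairs, leaving at most one element unpaired. The difference of every such pair is $qd$ with $1\le d\le T/(4h)$.

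Adjoin to these pairs the pairs $\{y_{a(d)},y'_d\}$, $d\in D$. All the pairs are disjoint subsets of $A'$. By Lemma~\ref{lem:pairs}, their differences divided by $q$ form an $h$-independent list. This list consists of the elements of $D$ and of further integers from $[1,T/(4h)]$. By the barrier property and \eqref{eq:Dsmall}, there are at most $p/4$ pairs. It follows that
$$|A'|\le|A|+2\cdot\frac p4+O(p)=O(p),$$
which is the second claim.
\end{IEEEproof}

\vspace*{.05in}
\begin{IEEEproof}[Proof of Theorem~\ref{thm:strong}]
We use strong induction on $h$. For $h=1$ take $A=\emptyset$ and $C_1=2$. Let $h\ge2$. If $h$ is odd, then $(\mathrm Q_h)$ holds by Proposition~\ref{prop:odd}. If $h$ is even, then it holds by Proposition~\ref{prop:even} and the induction hypothesis for $h/2$. For large $N$ the theorem now follows from Proposition~\ref{prop:main} and \eqref{eq:p}. For the finitely many remaining values of $N$, take $A=\emptyset$ and increase $C_h$.
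\end{IEEEproof}

\begin{xmpl}{\rm
For $h=3$ the parameters have the orders of magnitude
$$p\asymp(N\log N)^{1/5},\qquad q\asymp p^3,\qquad T\asymp p^2/\log p.$$
The offsets come from Proposition~\ref{prop:odd} with $r=1$. They lie in the top third of $[T]$, and their differences cover the interval $[1,T/12]$ apart from $O(p)$ values.

For $h=4$ we have $p\asymp(N\log N)^{1/7}$ and $T\asymp p^3/\log p$. The offsets now form a Sidon set in $[T]$ all of whose completions have $O((T\log T)^{1/3})=O(p)$ elements. Thus a small maximal $B_4$ set is built around a solution of the problem for $h=2$.}
\end{xmpl}

{\bf Remarks:}
\begin{enumerate}
\item Without Steps 2 and 3, Lemma~\ref{lem:pairs} and Theorem~\ref{thm:bounds}(1) bound the number of pairs only by $O(M^{1/\lfloor h/2\rfloor})$. This is $O(p)$ for $h=2$, where one may take $D=\emptyset$ and the argument reduces to Ruzsa's. For $h\ge3$ it exceeds $p$ by a power of $p$.
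\item The logarithms from different levels of the recursion do not accumulate. The factor $\log N$ gained in \eqref{eq:Msmall} pays for the factor $\log T$ lost in $(\mathrm Q_h)$.
\end{enumerate}

\section{Extension to Cyclic Groups}\label{sect:cyclic}
A $B_h$ set of integers need not remain a $B_h$ set after reduction modulo $n$. We avoid this difficulty by placing the set in a short interval. Proposition~\ref{prop:main} was stated for the longer interval $J$ so that it still controls the whole group.

\begin{theorem}\label{thm:cyclic}
Let $h\ge2$. For every $n\ge2$, the group $\zz_n$ contains a maximal $B_h$ set of size $O((n\log n)^{1/(2h-1)})$.
\end{theorem}
\begin{IEEEproof}
We may assume that $n$ is large. Apply Construction~\ref{cnstr:main} with $N=\lfloor n/h\rfloor$. Sums of $h$ elements of $A$ lie in $[n]$, so distinct sums remain distinct modulo $n$. Hence the image of $A$ is a $B_h$ set in $\zz_n$. Extend it to a maximal one.

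Represent the elements of $\zz_n$ by the integers in $(w-n/2,\,w+n/2]$. This interval contains $A$. It is contained in $J$, because $qM=(1-o(1))n/h$ and $\frac25(2h-1)/h\ge\frac35$. The representatives of the maximal set therefore form a $B_h$ set of integers $A'$ with $A\subseteq A'\subseteq J$. Proposition~\ref{prop:main} gives $|A'|=O(p)$.
\end{IEEEproof}

\section{Conclusions}
We have shown that the smallest maximal $B_h$ subset of $[N]$ has size $N^{1/(2h-1)+o(1)}$ for every fixed $h$. The proof combines random lifting with a recursion that controls the residue classes which the lifting leaves uncovered.

The exact order of $m_h(N)$ is not settled here. The logarithm in our bound comes from the union bound in Proposition~\ref{prop:cover}, and we do not know whether it can be removed for $h\ge3$. It would also be of interest to find an explicit replacement for the random choice of the lifts.

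\appendix[Proof of Theorem~\ref{thm:bounds}]
Write $t=|A|$.

(1) The $\binom{t+h-1}{h}\ge t^h/h!$ multisets of $h$ elements of $A$ have distinct sums. These sums lie in a progression with at most $hL$ terms, and the bound follows.

(2) Since $A$ is maximal, it is nonempty. Let $x\in[N]\setminus A$. Two different multisets of $h$ elements of $A\cup\{x\}$ have the same sum. If $x$ occurs in both, replace a copy of it on each side by a fixed element of $A$, and repeat. The multisets remain different, and $A$ is a $B_h$ set, so $x$ remains on exactly one side. Thus
$$jx+a_1+\dots+a_{h-j}=b_1+\dots+b_h$$
for some $1\le j\le h$ and some $a_i,b_i\in A$. The integer $x$ is determined by $j$ and these $2h-j$ elements. Consequently
$$N\le t+\sum_{j=1}^ht^{2h-j}\le(h+1)\,t^{2h-1},$$
as claimed. \hfill\IEEEQED

\begin{thebibliography}{10}

\bibitem{Ber68}
E.~R. Berlekamp, \emph{Algebraic Coding Theory}, McGraw-Hill, New York, 1968.

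\bibitem{BC62}
R.~C. Bose and S.~Chowla, \emph{Theorems in the additive theory of numbers}, Comment. Math. Helv. \textbf{37} (1962/63), 141--147.

\bibitem{ESS94}
P.~Erd\H{o}s, A.~S\'ark\"ozy, and V.~T. S\'os, \emph{On sum sets of Sidon sets, I}, J. Number Theory \textbf{47} (1994), 329--347.

\bibitem{GS80}
R.~L. Graham and N.~J.~A. Sloane, \emph{Lower bounds for constant weight codes}, IEEE Trans. Inform. Theory \textbf{26} (1980), 37--43.

\bibitem{Jan98}
S.~Janson, \emph{New versions of Suen's correlation inequality}, Random Structures Algorithms \textbf{13} (1998), 467--483.

\bibitem{Kat89}
N.~M. Katz, \emph{An estimate for character sums}, J. Amer. Math. Soc. \textbf{2} (1989), 197--200.

\bibitem{OB04}
K.~O'Bryant, \emph{A complete annotated bibliography of work related to Sidon sequences}, Electron. J. Combin., Dynamic Survey DS11 (2004).

\bibitem{RRW22}
M.~Redman, L.~Rose, and R.~Walker, \emph{A small maximal Sidon set in $\zz_2^n$}, SIAM J. Discrete Math. \textbf{36} (2022), 1861--1867.

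\bibitem{Ruz98}
I.~Z. Ruzsa, \emph{A small maximal Sidon set}, Ramanujan J. \textbf{2} (1998), 55--58.

\bibitem{Sin38}
J.~Singer, \emph{A theorem in finite projective geometry and some applications to number theory}, Trans. Amer. Math. Soc. \textbf{43} (1938), 377--385.

\end{thebibliography}
\end{document}
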